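\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}
\newtheorem{citethm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb F_2}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\HFKa}{\widehat{\mathit{HFK}}}
\newcommand{\BSA}{\widehat{\mathit{BSA}}}
\newcommand{\BSD}{\widehat{\mathit{BSD}}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\SFC}{\mathit{SFC}}
\newcommand{\Alg}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\HD}{\mathcal H}
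\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fS}{\mathfrak S}
\newcommand{\x}{\mathbf x}
\newcommand{\kk}{\mathbf k}
\newcommand{\SpinC}{\mathrm{spin}^c}
\newcommand{\vhE}{{}^{vh}\!E}
\newcommand{\hvE}{{}^{hv}\!E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Localization and double covers]{A short proof of localization for Hochschild homology and the Heegaard Floer homology of double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz and Treumann constructed a spectral sequence from the Hochschild homology of $M\otimes^L_AM$ to that of $M$, under a hypothesis called $\pi$-formality, and deduced spectral sequences for the Heegaard Floer homology of certain double covers. We give short proofs of their localization theorem and of these applications. The main point is that for a surface parametrized by a trivalent graph, $\pi$-formality follows from one identity for a sorting map. The same argument handles branched and unbranched covers, in every genus and Alexander grading.
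\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the following theorem of Lipshitz and Treumann, together with a question it raises. All coefficients are in $\FF$.

\begin{theorem}[{\cite[Theorem 4]{LT}}]\label{thm:local}
Let $A$ be a homologically smooth dg algebra and $M$ a bounded, $\pi$-formal dg bimodule. There is a spectral sequence with
\[
E^1_{p,q}=\HH_q(A,M\otimes^L_AM),\qquad E^\infty_{p,q}=F_{-q}V/F_{-q-1}V,
\]
where $F_\bullet$ is an increasing filtration of a vector space $V\cong\bigoplus_j\HH_j(A,M)$. In particular,
$\dim\HH_*(A,M\otimes^L_AM)\geq\dim\HH_*(A,M)$.
\end{theorem}
(The definitions and the proof are in Section~\ref{sec:hoch}. In \cite{LT} the algebra is also assumed proper; we do not need this.)

Most of the work in applying Theorem~\ref{thm:local} lies in checking $\pi$-formality. The three topological theorems of \cite{LT} use three different methods: a computer calculation for Seifert surfaces of genus two, a calculation with a Koszul resolution for the next-to-top Alexander grading, and neutral bimodules together with an exact triangle for unbranched covers.

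\begin{question}
Is there one elementary reason for $\pi$-formality in all of these cases?
\end{question}

There is, provided the surface is parametrized suitably. A trivalent spine of the surface gives an arc diagram with at most three points on each segment (Definition~\ref{def:trivalent}), and for such diagrams we prove the following.

\begin{theorem}\label{thm:formal}
Let $A$ be the strands algebra of a trivalent arc diagram. Every finite-dimensional, relatively projective differential $A$-bimodule is $\pi$-formal.
\end{theorem}
(See Section~\ref{sec:formal}.) The topological results follow.

\begin{theorem}\label{thm:knot}
Let $K$ be a nullhomologous knot in a closed, connected, oriented $3$-manifold $Y$, and let $\pi\colon\Sigma(K)\to Y$ be the branched double cover determined by a Seifert surface. For each $\SpinC$-structure $\ft$ on $Y\setminus K$ and each Alexander grading $i$ there is a spectral sequence
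\[
\HFKa(\Sigma(K),\pi^{-1}(K);\pi^*\ft,i)\Rightarrow\bigoplus_{\pi^*\ft'=\pi^*\ft}\HFKa(Y,K;\ft',i).
\]
\end{theorem}

\begin{theorem}\label{thm:closed}
Let $\pi\colon\tilde Y\to Y$ be a connected double cover of a closed, oriented $3$-manifold whose class in $H^1(Y;\FF)$ has an integral lift. For each $\SpinC$-structure $\fs$ on $Y$ there is a spectral sequence
\[
\HFa(\tilde Y;\pi^*\fs)\otimes H_*(S^1)\Rightarrow\bigoplus_{\pi^*\fs'=\pi^*\fs}\HFa(Y;\fs').
\]
\end{theorem}
(Both are proved in Section~\ref{sec:covers}.)

These give \cite[Theorems 1--3]{LT}, without the restrictions on the genus, the Alexander grading or the $\SpinC$-structure. The statements in \cite{LT} display only the summand $\ft'=\ft$ or $\fs'=\fs$. When $\pi^*$ is not injective, the spectral sequences constructed there also converge to the whole sum.

For knots in $S^3$, a version of Theorem~\ref{thm:knot} was first proved by Hendricks \cite{Hen}. The general rank inequalities are due to Large \cite{Lar}; see also \cite{HLL}. His proof builds a polarization-twisted equivariant Floer theory, with its own transversality and compactness results, and then identifies the normal and tangent polarizations of the fixed set. On the algebraic side, Lawson \cite{Law} identified the limit of the spectral sequence in Theorem~\ref{thm:local}, without assuming $\pi$-formality, in terms of topological Hochschild homology. Our proof of Theorem~\ref{thm:formal} is finite-dimensional linear algebra. From Floer theory we use only the non-equivariant facts listed in Section~\ref{sec:background}.

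Several of the ideas below are borrowed. The proof of Theorem~\ref{thm:local} keeps the outline of \cite{LT}, but replaces the choice of finite-dimensional models and compatible bases by naturality of the squaring map, a point of view found in Kaledin's work \cite{Kal}. In proving Theorem~\ref{thm:formal} we compare the double cover with the trivial double cover, which is an algebraic counterpart of Large's comparison. The use of the fixed point and the fundamental class of a representation sphere is standard in Smith theory, and appears in Floer theory in \cite{BLM}. Local tensor decompositions of strands algebras are used by Mathews \cite{Mat}. What appears to be new is the bimodule of Section~\ref{sec:formal}, in which each strand carries a circle and the circles are sorted at crossings.

Section~\ref{sec:review} reviews the two spectral sequences of a complex with an involution. Section~\ref{sec:hoch} proves Theorem~\ref{thm:local}. Section~\ref{sec:HF} proves Theorem~\ref{thm:formal} and deduces Theorems~\ref{thm:knot} and~\ref{thm:closed}.

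\section{Review of complexes with an involution}\label{sec:review}

A \emph{complex} is an $\FF$-vector space with a square-zero endomorphism $d$. It is ungraded unless we say otherwise. Let $D$ be a complex with a chain involution $\tau$, and put
\[
\epsilon=1+\tau,\qquad \hat H(D)=\ker\epsilon/\im\epsilon .
\]
If $\tau$ permutes a basis of $D$, the fixed basis elements form a basis of $\hat H(D)$. We call $D$ \emph{free} if $\tau$ permutes some basis without fixed elements.

The commuting differentials $d$ and $\epsilon$ give two natural spectral sequences, with
\[
\vhE^1=H(D,d),\qquad \hvE^1=\hat H(D).
\]
In $\hvE$, if $\epsilon y_1=0$ and $dy_i=\epsilon y_{i+1}$ for $i<r$, then $d^r[y_1]=[dy_r]$. The differentials of $\vhE$ are obtained by exchanging $d$ and $\epsilon$. We use two standard cases of convergence.

First suppose that $D$ is $\ZZ$-graded and bounded, that is, supported in finitely many degrees. Then $\vhE$ and $\hvE$, repeated in each column, are the two spectral sequences of the \emph{Tate bicomplex} $T_{p,q}=D_q$, with vertical differential $d$ and horizontal differential $\epsilon$. Both filtrations are finite in each total degree, so both spectral sequences converge to the homology of the total complex.

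Second, suppose that $D$ is finite-dimensional. Define its \emph{Tate rank} by
\[
t(D)=\dim_{\FF(\theta)}H\bigl(D\otimes\FF(\theta),\,d+\theta\epsilon\bigr).
\]
Here $\vhE$ and $\hvE$ are the Bockstein spectral sequences of $d+\theta\epsilon$ over $\FF[[\theta]]$ and of $\epsilon+\theta^{-1}d$ over $\FF[[\theta^{-1}]]$. The last page of a Bockstein spectral sequence is the reduction of the homology modulo torsion. Hence
\begin{equation}\label{eq:rank}
\dim\vhE^\infty=t(D)=\dim\hvE^\infty .
\end{equation}

\begin{lemma}\label{lem:tate}
For finite-dimensional complexes with involution:
\begin{enumerate}
\item An equivariant quasi-isomorphism preserves $t$.
\item An equivariant injective chain map with free cokernel preserves $t$.
\item If $\tau$ exchanges the factors of $C\otimes C$, then $t(C\otimes C)=\dim H(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:rank}, $t$ vanishes on acyclic complexes and on free complexes. The exact sequences of the mapping cone and of the cokernel give (1) and (2). For (3), choose a quasi-isomorphism $H(C)\to C$ and apply (1) to its tensor square. This reduces us to the case $d=0$, where $t(C\otimes C)=\dim\hat H(C\otimes C)=\dim C$.
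\end{proof}

\section{Localization in Hochschild homology}\label{sec:hoch}

\subsection{The squaring map}
Let $A$ be a differential algebra and $P$ a differential $A$-bimodule, both graded or both ungraded. Write $P_\natural$ for the quotient of $P$ by the span of the elements $ax-xa$, and set
\[
C(P)=P_\natural,\qquad D(P)=(P\otimes_AP)_\natural .
\]
The complex $D(P)$ has the involution $\tau(x\otimes y)=y\otimes x$.

We call $P$ \emph{relatively projective} if, after forgetting differentials, it is a bimodule retract of $A\otimes L$ for some right $A$-module $L$. Note that
\begin{equation}\label{eq:induced}
C(A\otimes L)=L,\qquad D(A\otimes L)=L\otimes L,
\end{equation}
with $\tau$ exchanging the two factors. If $R$ is projective as a bimodule after forgetting differentials, then $R\otimes_AM$ is relatively projective for every bimodule $M$.

\begin{lemma}\label{lem:square}
If $P$ is relatively projective, then $x\mapsto[x\otimes x]$ is an isomorphism $C(P)\to\hat H(D(P))$, and it induces an isomorphism $H(C(P))\cong\hvE^3(D(P))$.
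\end{lemma}
\begin{proof}
In $D(P)$ we have
\[
(x+y)\otimes(x+y)=x\otimes x+y\otimes y+\epsilon(x\otimes y),\qquad ax\otimes ax=xa\otimes xa .
\]
So the map is well defined and linear. It is natural for all bimodule maps, whether or not they respect differentials. For $P=A\otimes L$ it sends a basis $\{v_i\}$ of $L$ to the basis $\{v_i\otimes v_i\}$ of $\hat H(L\otimes L)$. A retract of an isomorphism is an isomorphism, which proves the first claim. Finally,
\[
d(x\otimes x)=\epsilon(x\otimes dx),\qquad d(x\otimes dx)=dx\otimes dx,
\]
so $d^1=0$ and $d^2[x\otimes x]=[dx\otimes dx]$.
\end{proof}

\begin{definition}
A relatively projective bimodule $P$ is \emph{$\pi$-formal} if $\hvE(D(P))$ collapses at $E^3$.
\end{definition}

\subsection{The localization theorem}
Now let $A$ be $\ZZ$-graded. A \emph{cell bimodule} is an increasing union of dg sub-bimodules, starting from $0$, whose successive quotients are direct sums of shifts of $A\otimes A$. A \emph{resolution} of $A$ is a quasi-isomorphism $R\to A$ from a retract of a cell bimodule. The algebra is \emph{homologically smooth} if this cell bimodule can be built from finitely many shifts of $A\otimes A$.

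Given a dg bimodule $M$, put $P=R\otimes_AM$. By definition $C(P)$ computes $\HH_*(A,M)$, and
\[
D(P)=(R\otimes_AM\otimes_AR\otimes_AM)_\natural
\]
computes $\HH_*(A,M\otimes^L_AM)$. As in \cite{LT}, $M$ is called $\pi$-formal if $P$ is. The choice of $R$ does not matter, because by Lemma~\ref{lem:square} a comparison map between resolutions induces an isomorphism on $\hvE^3$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By smoothness we may take $R$ to be, as a graded bimodule, a retract of $A\otimes U\otimes A$ with $U$ finite-dimensional. By \eqref{eq:induced}, the graded vector space $D(P)$ is a retract of $(U\otimes M)^{\otimes2}$, so it is bounded. Both spectral sequences of its Tate bicomplex therefore converge.

Let $V$ be the total homology in degree $0$. By $\pi$-formality and Lemma~\ref{lem:square},
\[
V\cong\bigoplus_q\hvE^\infty_{-q,q}=\bigoplus_q\hvE^3_{-q,q}\cong\bigoplus_j\HH_j(A,M).
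\]
The other spectral sequence has $\vhE^1_{p,q}=\HH_q(A,M\otimes^L_AM)$. Its pages do not depend on $p$, so $\vhE^\infty_{p,q}=\vhE^\infty_{-q,q}=F_{-q}V/F_{-q-1}V$, where $F_\bullet$ is the filtration by columns.
\end{proof}

\section{Applications to Heegaard Floer homology}\label{sec:HF}

In this section algebras and bimodules are ungraded.

\subsection{Background on bordered-sutured Floer homology}\label{sec:background}
An \emph{arc diagram} $\cZ$ consists of oriented segments carrying finitely many points, matched in pairs \cite[Section 2]{Zar}. Thickening the segments and attaching a band for each pair gives a surface $F(\cZ)$. Its boundary has two marked points for each segment, and every boundary component is required to contain a marked point. Thus a ribbon graph with connected boundary gives an arc diagram once the cyclic order at each vertex is refined to a linear order. The vertices become segments and the edges become matched pairs.

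We call the matched pairs \emph{nodes}. The strands algebra $\Alg(\cZ)$ has a basis of diagrams, each joining one set of nodes bijectively to another by strands. A strand either moves forward along a segment or is stationary, and a stationary strand stands for the sum of the horizontal strands at the two points of its node. The product is concatenation, and is zero if endpoints fail to agree or two strands cross twice. The differential is the sum of the resolutions of one crossing, omitting terms with double crossings. One has $\Alg(-\cZ)=\Alg(\cZ)^{\mathrm{op}}$ and $\Alg(\cZ\amalg\cZ')=\Alg(\cZ)\otimes\Alg(\cZ')$.

We use the pairing theorem in its combinatorial form, for Heegaard diagrams that are nice in the sense of Sarkar and Wang \cite{SW}.

\begin{citethm}[{Zarev \cite[Theorem 1 and Sections 4, 7, 8]{Zar}, extending \cite[Chapter 8]{LOT}}]\label{thm:pairing}
Every bordered-sutured manifold has a nice admissible Heegaard diagram. Let $\HD_1$ and $\HD_2$ be such diagrams, with boundaries $\cZ$ and $-\cZ$.
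\begin{enumerate}
\item $\BSA(\HD_1)$ is a finite-dimensional right differential $\Alg(\cZ)$-module. $\BSD(\HD_2)$ is a finite-dimensional left differential $\Alg(\cZ)$-module, projective after forgetting differentials.
\item These modules are determined by counts of empty embedded bigons and rectangles. In particular, disjoint unions of diagrams give tensor products of modules.
\item The diagram $\HD_1\cup\HD_2$ is admissible, and $\x_1\otimes\x_2\mapsto\x_1\cup\x_2$ is an isomorphism
\[
\BSA(\HD_1)\otimes_{\Alg(\cZ)}\BSD(\HD_2)\cong\SFC(\HD_1\cup\HD_2)
\]
onto the sutured Floer complex of the glued manifold.
\end{enumerate}
\end{citethm}

We also use three identifications of sutured Floer homology, each compatible with $\SpinC$-structures \cite[Propositions 9.1, 9.2 and 9.14]{Juh}. For a knot exterior with two meridional sutures, $\SFH$ is $\HFKa$. For the complement of one ball in $Y$ it is $\HFa(Y)$, and for the complement of two balls it is $\HFa(Y)\otimes H_*(S^1)$, where each boundary sphere carries one suture.

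\subsection{Trivalent arc diagrams}

\begin{definition}\label{def:trivalent}
An arc diagram is \emph{trivalent} if its segments are \emph{long}, with three points, or \emph{short}, with two, and the matching pairs the points of the long segments bijectively with the first points of the short segments. The second points of the short segments are then matched among themselves.
\end{definition}

An oriented surface of positive genus with one boundary component has such a parametrization. Choose a trivalent spine and put two new vertices on each edge. At each new vertex, list first the half-edge leading to the adjacent trivalent vertex.

Fix a trivalent $\cZ$ and let $A=\Alg(\cZ)$. A long segment $\ell$ meets three nodes $\ell_1,\ell_2,\ell_3$, in that order. We call the remaining nodes \emph{sinks}. A short segment leads from each $\ell_i$ to a sink. The definition of $A$ now reads as follows.
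\begin{itemize}
\item A diagram is a bijection $x\colon s\to s'$ between sets of nodes under which each element \emph{stays}, \emph{advances} from $\ell_i$ to $\ell_j$ with $j>i$, or \emph{exits} from $\ell_i$ to its sink.
\item The product $xy$ is the composite $y\circ x$, provided this is defined and no element advances under $x$ and then exits under $y$. Otherwise $xy=0$.
\item Call $\ell$ a \emph{site} of $x$ if $x$ maps $\{\ell_1,\ell_2\}$ onto $\{\ell_2,\ell_3\}$. At a site, $x$ is either crossed ($u$) or uncrossed ($e$):
\[
u\colon\ \ell_1\mapsto\ell_3,\ \ell_2\mapsto\ell_2,\qquad\qquad e\colon\ \ell_1\mapsto\ell_2,\ \ell_2\mapsto\ell_3 .
\]
The differential is the sum of all ways to change one $u$ to an $e$.
\end{itemize}
Indeed, $u$ is the only crossing that fits on three points. It cannot occur twice in succession on one segment, since nothing arrives at $\ell_1$, so there are no double crossings. Advancing and then exiting is the only way to arrive at one point of a node and leave from the other.

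Write $\iota_s$ for the identity diagram on $s$. Give $\ell_i$ height $i$ and the sinks height $4$. Every diagram other than the $\iota_s$ strictly increases the total height.

The \emph{support} of a diagram is the set of intervals between consecutive points that its strands cover. No diagram covers an interval twice, since each interval begins at the first point or ends at the last point of its segment. So if $xy\neq0$, the support of $xy$ is the disjoint union of the supports of $x$ and $y$.

A \emph{block} $\beta$ is the set of all diagrams with a given source and support. These diagrams have the same target and the same sites, and they differ exactly in the choice of $u$ or $e$ at each site. Their span $A_\beta$ is therefore a tensor product of copies of
\[
I=\langle u,e\rangle,\qquad du=e,
\]
with one copy for each site. Define
\[
B=\bigoplus_\beta B_\beta\subset A\otimes A,\qquad B_\beta=A_\beta\otimes A_\beta .
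\]
This is a differential algebra with unit $\sum_s\iota_s\otimes\iota_s$. It is preserved by the automorphism $\tau$ exchanging the factors. Each $B_\beta$ is a tensor product, over the sites of $\beta$, of copies of $I\otimes I=\langle uu,ue,eu,ee\rangle$.

\subsection{The sorting map}
Let $S$ be the complex with basis $r_-,o,r_+$ and differential $dr_\pm=o$. Let $\tau$ fix $o$ and exchange $r_+$ with $r_-$. The homology of $S$ is spanned by $\phi=r_++r_-$. This is the reduced cellular complex of the circle $\mathbb R\cup\{\infty\}$ with its reflection. On tensor powers of $S$ we let $\tau$ act on every factor.

Order the basis by $r_-<o<r_+$. Define $\alpha\in\End(S\otimes S)$ on basis elements by
\[
\alpha(x\otimes y)=\max(x,y)\otimes\min(x,y)\ \text{ for }x\neq y,\qquad
\alpha(o\otimes o)=o\otimes o,\qquad
\alpha(r_+\otimes r_+)=\alpha(r_-\otimes r_-)=0 .
\]
This is a chain map. It commutes with $d$ on tensors containing $o$, because it preserves the number of factors equal to $o$. The remaining cases are
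\[
\alpha d(r_+\otimes r_+)=\alpha d(r_-\otimes r_-)=0,\qquad
\alpha d(r_\pm\otimes r_\mp)=o\otimes r_-+r_+\otimes o=d(r_+\otimes r_-).
\]
The conjugate $\alpha'=\tau\alpha\tau$ sorts in the opposite order. If $\sigma$ denotes the exchange of the two factors of $S\otimes S$, it follows that
\begin{equation}\label{eq:sort}
\alpha+\alpha'=1+\sigma .
\end{equation}
Both $\alpha$ and $\alpha'$ fix $o\otimes o$ and annihilate $\phi\otimes\phi$.

Define $\Psi\colon I\otimes I\to(I\otimes I)\otimes\End(S\otimes S)$ by
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi(ee)&=ee\otimes1, &\qquad \Psi(ue)&=ue\otimes1+(ue+eu)\otimes\alpha,\\
\Psi(uu)&=uu\otimes\sigma, & \Psi(eu)&=eu\otimes1+(ue+eu)\otimes\alpha'.
\end{aligned}
\end{equation}
For a set of nodes $s$, let $S^{\otimes s}$ be the tensor product of copies of $S$ indexed by $s$. For a block $\beta$ from $s$ to $s'$, define
\[
\Theta\colon B_\beta\to B_\beta\otimes\Hom(S^{\otimes s},S^{\otimes s'})
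\]
as follows. At each site $\ell$ apply $\Psi$, letting its operators act on the copies of $S$ indexed by $\ell_1$ and $\ell_2$. Then relabel all copies of $S$ along the bijection $s\to s'$ in $\beta$ that is uncrossed at every site. We write $\Theta(b)=\sum_ib_i\otimes f_i$, where the $f_i$ are chain maps.

\begin{lemma}\label{lem:Theta}
Let $b\in B_\beta$, with $\beta$ a block from $s$ to $s'$.
\begin{enumerate}
\item $\Theta(db)=\sum db_i\otimes f_i$ and $\Theta(\tau b)=\sum\tau b_i\otimes\tau f_i\tau$.
\item $\sum b_i\otimes f_i(\phi^{\otimes s})=b\otimes\phi^{\otimes s'}$ and $\sum b_i\otimes f_i(o^{\otimes s})=\tau b\otimes o^{\otimes s'}$.
\item If $b'\in B_{\beta'}$, where $\beta'$ has source $s'$, and $\Theta(b')=\sum b'_j\otimes f'_j$, then
\[
\Theta(bb')=\sum_{i,j}b_ib'_j\otimes f'_jf_i .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to check (1) and (2) for $\Psi$. Equivariance is visible in \eqref{eq:Psi}. Compatibility with $d$ holds on $ue$ and $eu$ because $d(ue+eu)=0$. On $uu$ it is \eqref{eq:sort}:
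\[
\Psi(d(uu))=\Psi(ue+eu)=(ue+eu)\otimes(1+\alpha+\alpha')=d(uu)\otimes\sigma .
\]
On $\phi\otimes\phi$ the operators $\alpha,\alpha',\sigma$ act as $0,0,1$, and \eqref{eq:Psi} becomes the identity of $I\otimes I$. On $o\otimes o$ they all act as $1$, and \eqref{eq:Psi} becomes $\tau$. This proves (2).

Both sides of (3) vanish if $A_\beta A_{\beta'}=0$, so assume otherwise. The two supports are then disjoint. An element at a sink never moves, and no element passes from one long segment to another. Hence both sides of (3) are tensor products of contributions from the separate long segments, and we may consider a single $\ell$. There are three cases.

\emph{Neither block has a site at $\ell$.} The right side relabels along the composite bijection. That composite is not crossed at $\ell$. If it were, the element at $\ell_2$ would stay throughout, so the element at $\ell_1$ would jump over it in one step, and $\ell$ would be a site of $\beta$ or $\beta'$. Since $\Psi(ee)=ee\otimes1$, the left side is the same relabelling, whether or not $\ell$ is a site of the product.

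\emph{One block has a site at $\ell$, and the two elements involved stay under the other block.} The product has the same site, and both sides are given by $\Psi$ and the same relabelling. This case applies whenever $\ell$ is a site of $\beta'$. For then $\beta$ has no support on $\ell$, so the elements at $\ell_1$ and $\ell_2$ were there already.

\emph{The block $\beta$ has a site at $\ell$, and $\beta'$ moves an element at $\ell_2$ or $\ell_3$.} Neither element can advance, since the supports are disjoint. The one at $\ell_3$ has just advanced, so it cannot exit. Thus the one at $\ell_2$ exits. Multiplication by this exit kills $e$ and sends $u$ to a diagram with no site at $\ell$. It therefore kills $ee$, $ue$ and $eu$. The images of these under $\Psi$ have no $uu$ term, so both sides of (3) vanish on them. On $uu$, the operator $\sigma$ followed by relabelling along $e$ is relabelling along $u$. So both sides relabel along the composite bijection.
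\end{proof}

\subsection{$\pi$-formality of the trivalent algebras}\label{sec:formal}
Let $E$ be either $A\otimes A$ or $B$. Write $E=\kk\oplus E_+$, where $\kk$ is spanned by the basis elements of the form $\iota_s\otimes\iota_{s'}$ and $E_+$ by the others. For a differential $E$-bimodule $N$, let
\[
\HC(E,N)=\bigoplus_{n\geq0}\bigl(N\otimes_\kk E_+^{\otimes_\kk n}\bigr)\big/[\kk,-]
\]
be the normalized Hochschild complex relative to $\kk$. Its differential is the sum of the internal differentials and the products of cyclically adjacent factors. Basis elements of $E_+$ increase height, so only finitely many $n$ contribute. Thus $\HC(E,N)$ is finite-dimensional if $N$ is.

If $N$ has an involution compatible with $\tau$ on $E$, then applying $\tau$ to every factor is a chain involution of $\HC(E,N)$. Let $N^\tau$ denote $N$ with the same involution and left action, and with the right action twisted to $n*b=n\,\tau(b)$.

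\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Let $P$ be the bimodule. By Lemma~\ref{lem:square} and \eqref{eq:rank}, $P$ is $\pi$-formal exactly when $t(D(P))=\dim H(C(P))$. By Lemma~\ref{lem:tate}(3), we must therefore show that
\[
t\bigl(D(P)\bigr)=t\bigl(C(P)\otimes C(P)\bigr).
\]
We connect these two complexes by maps of the kinds in Lemma~\ref{lem:tate}(1) and (2).

\emph{Step 1: pass to Hochschild complexes.} Over $E=A\otimes A$ we have $(P\otimes P)_\natural=C(P)\otimes C(P)$ and $((P\otimes P)^\tau)_\natural=D(P)$. This gives equivariant augmentations
\[
\HC(A\otimes A,P\otimes P)\to C(P)\otimes C(P),\qquad
\HC(A\otimes A,(P\otimes P)^\tau)\to D(P).
\]
Both are quasi-isomorphisms. To see this, forget the internal differentials. Each coefficient bimodule is then a retract of some $E\otimes L$, for which the augmented Hochschild complex is the bar resolution of $L$. So each augmented complex is a finite exact sequence of complexes, and its total complex is acyclic.

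\emph{Step 2: restrict to $B$.} Let
\[
N=\bigoplus_{s,s'}(\iota_sP\iota_{s'})\otimes(\iota_sP\iota_{s'})\subset P\otimes P,
\]
which is a $B$-bimodule. There are equivariant inclusions
\[
\HC(B,N)\subset\HC(A\otimes A,P\otimes P),\qquad
\HC(B,N^\tau)\subset\HC(A\otimes A,(P\otimes P)^\tau).
\]
Choose a basis of each $\iota_sP\iota_{s'}$. Together with the diagrams, these give bases of the larger complexes. The bases are permuted by $\tau$, and the subcomplexes are spanned by subsets of them. A fixed basis element has the form
\[
(p\otimes p)\otimes(x_1\otimes x_1)\otimes\dots\otimes(x_n\otimes x_n),
\]
so it lies in the subcomplex. Hence both cokernels are free.

\emph{Step 3: remove the twist.} Put
\[
W=\bigoplus_sN(\iota_s\otimes\iota_s)\otimes S^{\otimes s},
\]
with the tensor product differential and involution. Let $B$ act on the left through $N$. Let it act on the right by
\[
(n\otimes y)\cdot b=\sum_inb_i\otimes f_i(y),\qquad\text{where }\Theta(b)=\sum_ib_i\otimes f_i,
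\]
the product being zero when the idempotents do not agree. By Lemma~\ref{lem:Theta}(1) and (3), $W$ is a differential $B$-bimodule with a compatible involution. By Lemma~\ref{lem:Theta}(2), the maps
\[
N\xrightarrow{\ n\,\mapsto\,n\otimes\phi^{\otimes s}\ }W\xleftarrow{\ n\,\mapsto\,n\otimes o^{\otimes s}\ }N^\tau
\]
are equivariant maps of differential bimodules. They induce
\[
\HC(B,N)\longrightarrow\HC(B,W)\longleftarrow\HC(B,N^\tau).
\]
The map $N\to W$ is a quasi-isomorphism because $\phi$ spans $H(S)$. Filtering by the number of tensor factors shows that the left arrow is one too. The right arrow is injective. Its cokernel is free, because $o^{\otimes s}$ is the only basis element of $S^{\otimes s}$ fixed by $\tau$.

All six maps in Steps 1--3 preserve $t$, and the theorem follows.
\end{proof}

\subsection{Branched and unbranched double covers}\label{sec:covers}
Theorems~\ref{thm:knot} and~\ref{thm:closed} are cases of one statement about sutured manifolds.

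\begin{proposition}\label{prop:sutured}
Let $X$ be a balanced sutured manifold. Let $F\subset X$ be a properly embedded, connected, oriented surface whose boundary is one circle, crossing the sutures twice. Let $\pi\colon\tilde X\to X$ be the double cover dual to $F$, with the lifted sutures. For any set $\fS$ of relative $\SpinC$-structures on $\tilde X$ preserved by the deck transformation, there is a spectral sequence
\[
\bigoplus_{\tilde\fs\in\fS}\SFH(\tilde X;\tilde\fs)\Rightarrow\bigoplus_{\pi^*\fs\in\fS}\SFH(X;\fs).
\]
\end{proposition}
\begin{proof}
Add a trivial handle to $F$ if necessary, so that it has positive genus. Choose a trivalent arc diagram $\cZ$ for $F$, with $m$ segments. Isotope the sutures by finger moves until they cross $\partial F$ in $2m$ points. Then $\cZ$ parametrizes $F$ as a sutured surface. Let $A=\Alg(\cZ)$.

Two parallel copies of $F$ divide $X$ into two bordered-sutured manifolds, each with bordered boundary $(-\cZ)\amalg\cZ$. Choose nice admissible diagrams $\HD_1$ and $\HD_2$ for them. The modules $M=\BSA(\HD_1)$ and $R=\BSD(\HD_2)$ over $A^{\mathrm{op}}\otimes A$ are $A$-bimodules, and $R$ is projective after forgetting differentials. So $P=R\otimes_AM$ is finite-dimensional and relatively projective.

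The union $\HD=\HD_1\cup\HD_2$ is a diagram for $X$. Its lift $\tilde\HD$ to $\tilde X$ is obtained by gluing $\HD_1\amalg\HD_1$ to $\HD_2\amalg\HD_2$ in a cycle. Theorem~\ref{thm:pairing} gives
\[
\SFC(\HD)=(R\otimes_AM)_\natural=C(P),\qquad
\SFC(\tilde\HD)=(R\otimes_AM\otimes_AR\otimes_AM)_\natural=D(P).
\]
Here $\tau$ acts on generators as the deck transformation, and $\x\otimes\x$ is the full preimage of the generator $\x$. The $\SpinC$-structure $\fs(\x)$ is defined by modifying a gradient vector field near the flow lines through $\x$. This construction lifts to the cover, so $\fs(\x\otimes\x)=\pi^*\fs(\x)$.

The generators whose $\SpinC$-structures lie in $\fS$ span an equivariant direct summand $D_\fS$ of $D(P)$. By Theorem~\ref{thm:formal}, $\hvE$ collapses at $E^3$ for $D(P)$, and hence for this summand. By Lemma~\ref{lem:square},
\[
\hvE^\infty(D_\fS)=\hvE^3(D_\fS)\cong\bigoplus_{\pi^*\fs\in\fS}\SFH(X;\fs).
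\]
By \eqref{eq:rank}, $\vhE(D_\fS)$ is the required spectral sequence.
\end{proof}

\begin{remark}
For the torsion $\SpinC$-structures considered in \cite{LT}, each $\SpinC$ summand of $D_\fS$ has a relative Maslov $\ZZ$-grading. These lift to an absolute grading preserved by $\tau$: on an invariant summand $\tau$ shifts degree by a constant, and that constant is zero because $\tau^2=1$. The spectral sequence then converges in the graded sense of Theorem~\ref{thm:local}, and $d^r$ raises the Maslov grading by $r-1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:knot}]
Let $X$ be the exterior of $K$ with two meridional sutures, and let $F$ be the Seifert surface. Then $\tilde X$ is the exterior of $\pi^{-1}(K)$, again with two meridional sutures. Let $\fS$ consist of the relative $\SpinC$-structures that restrict to $\pi^*\ft$ and have Alexander grading $i$.

The Alexander grading is computed by evaluating the first Chern class on a Seifert surface. The two lifts of $F$ are homologous, so the deck transformation preserves $\fS$. Each lift maps homeomorphically onto $F$, so $\pi^*$ preserves Alexander gradings. Thus $\pi^*\fs\in\fS$ exactly when $\fs$ has Alexander grading $i$ and restricts to some $\ft'$ with $\pi^*\ft'=\pi^*\ft$. Apply Proposition~\ref{prop:sutured}.
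\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
An integral lift of the class of $\pi$ is dual to a closed orientable surface in $Y$. Join its components by tubes; this preserves orientability and the mod $2$ homology class. Remove a small ball meeting the resulting surface in a disk, and put one suture on the boundary sphere, crossing the boundary of the disk twice. This gives $X$ and $F$ as in Proposition~\ref{prop:sutured}, with $\tilde X$ the complement of two balls in $\tilde Y$. Relative $\SpinC$-structures on $X$ and $\tilde X$ correspond to $\SpinC$-structures on $Y$ and $\tilde Y$, compatibly with pullback. Take $\fS=\{\pi^*\fs\}$.
\end{proof}

\end{document}
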